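# A short proof of Hellus's criterion for set-theoretic complete intersections

Claude

*Autonomous unpublished manuscript*

**Table of contents**

0 Introduction
1 Proof of the criterion
2 Associated primes – an approach via gap series
References

## 0 Introduction

If an algebraic set can be defined by $h$ equations, then local cohomology supported on it vanishes in degrees above $h$. The converse fails ([H, 5.1]). Hellus found that, for equations forming a regular sequence, the missing condition can be read off from a Matlis dual. This is the principal result of his Habilitationsschrift ([H, Corollary 1.1.4]):

**(1.3 Theorem)**
Suppose that $\underline f=f_1,\dots,f_h$ ($h\geq 0$) is an $R$-regular sequence in a proper ideal $I$ of a noetherian local ring $R$. Then $\sqrt{\underline fR}=\sqrt I$ if and only if $\mathrm H^l_I(R)=0$ for all $l>h$ and $\underline f$ is quasi-regular on $D(\mathrm H^h_I(R))$. Here "quasi-regular" may be replaced by "regular".

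The proof in [H] consists of two separate inductions, one for each implication. The simplest earlier proof known to us is that of Hartshorne and Polini ([HP, Theorem 3.1]), who state the theorem in dual form, using coregular sequences. It has three parts:

- To show that the conditions are necessary, they establish a Koszul criterion for coregularity ([HP, Theorem 2.6]). They verify it by constructing an injective resolution of $\mathrm H^h_I(R)$ and computing Ext modules.
- To show that they are sufficient, they divide out $f_1,\dots,f_h$ one at a time, as Hellus does.
- They finish with a lemma resting on the cohomological description of depth ([HP, Lemma 3.2]).

**Main results**

In section 1 we prove the theorem from a single exact sequence. The point is that each step of the division by $f_1,\dots,f_h$ is an equivalence, so both implications come out together and the first part above disappears. The depth lemma is replaced by a look at the residue field. No Koszul cohomology, Ext modules, injective resolutions or depth theory are needed, and the argument also works over non-noetherian rings (remark 1.4).

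The division procedure itself is taken from [H] and [HP]. It is reversible because no element of $I$ acts injectively on a non-zero module $\mathrm H^l_I(M)$. This standard observation is used for other purposes in the proofs of [H, 1.3.1] and [HP, 2.6].

Section 2 is not needed for the criterion. It gives a short common proof of the two theorems on associated primes highlighted in the introduction of [H], namely [H, 3.1.3 (ii), (iii)] and [H, 3.2.7] (see also [HS]). Both are special cases of theorem 2.3. No result of [H], [HP] or [HS] is used in our proofs.

**Notation**

Throughout, $(R,\mathfrak m)$ is a noetherian local ring and $D=\operatorname{Hom}_R(-,\mathrm E_R(R/\mathfrak m))$. Section 1 uses only the following basic facts (see [BS]).

(A) $\mathrm H^l_I(M)$ is the cohomology of the Čech complex of $M$ on generators $x_1,\dots,x_s$ of $I$. Thus it vanishes for $l<0$ and for $l>s$, commutes with direct sums and has long exact sequences. Each of its elements is killed by a power of $I$, and $\mathrm H^0_I(M)=\Gamma_I(M)$. If a power of $I$ kills $M$, then $\mathrm H^l_I(M)=0$ for $l>0$.

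(B) $D$ is exact, and $D(M)=0$ only if $M=0$.

## 1 Proof of the criterion

We recall the terminology of [H], settle the case of the empty sequence, and then prove the theorem.

**1.1 Definition**
A sequence $f_1,\dots,f_h$ is *quasi-regular* on a module $M$ if each $f_{j+1}$ acts injectively on $M/(f_1,\dots,f_j)M$. It is *regular* on $M$ if moreover $M\neq(f_1,\dots,f_h)M$.

**1.2 Lemma**
Let $I$ and $K$ be proper ideals of $R$.

(i) (Well known.) If $c\geq0$ and $\mathrm H^l_I(R/K)=0$ for all $l>c$, then $\mathrm H^l_I(M)=0$ for all $l>c$ and all $R/K$-modules $M$.

(ii) $\mathrm H^l_I(R/K)=0$ for all $l>0$ if and only if $I\subseteq\sqrt K$.

Proof:
(i) Write $M=F/M'$ with $F$ free over $R/K$. For $l>c$, the module $\mathrm H^l_I(M)$ embeds into $\mathrm H^{l+1}_I(M')$. Now use descending induction on $l$, starting from (A).

(ii) "If" is part of (A). Conversely, (i) gives $\mathrm H^1_I(\mathfrak m/K)=0$, so $\Gamma_I(R/K)\to\Gamma_I(R/\mathfrak m)=R/\mathfrak m$ is onto. Hence a power of $I$ kills a unit of $R/K$. ∎

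**1.3 Theorem** (Hellus)
Let $I$ be a proper ideal of $R$, let $h\geq0$, and let $\underline f=f_1,\dots,f_h\in I$ be regular on $R$. Put $\Delta:=D(\mathrm H^h_I(R))$. These conditions are equivalent:

(i) $\sqrt{\underline fR}=\sqrt I$.

(ii) $\mathrm H^l_I(R)=0$ for all $l>h$, and $\underline f$ is quasi-regular on $\Delta$.

(iii) $\mathrm H^l_I(R)=0$ for all $l>h$, and $\underline f$ is regular on $\Delta$.

Proof:
Put $R_j:=R/(f_1,\dots,f_j)R$ and $D^l_j:=D(\mathrm H^l_I(R_j))$ for $0\leq j\leq h$ and $l\in\mathbb Z$. Let $j<h$ and $x:=f_{j+1}$. Dualizing the long exact sequence of $0\to R_j\xrightarrow{x}R_j\to R_{j+1}\to0$ gives exact sequences

$$0\to D^{l+1}_j/xD^{l+1}_j\to D^l_{j+1}\to(0:_{D^l_j}x)\to0. \tag{1}$$

The left term is the dual of the kernel of $x$ on $\mathrm H^{l+1}_I(R_j)$. Each element of $\mathrm H^{l+1}_I(R_j)$ is killed by a power of $x$, so this term vanishes only if $D^{l+1}_j=0$. Therefore

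$$D^l_{j+1}=0\iff D^{l+1}_j=0\ \text{ and }\ f_{j+1}\text{ is injective on }D^l_j. \tag{2}$$

*Low degrees.* We have $D^l_h=0$ for $l<0$, so (2) gives $D^l_j=0$ for $l<h-j$, by descending induction on $j$. Thus the right term of (1) is zero for $l=h-j-1$. Starting from $D^h_0=\Delta$, we obtain

$$D^{h-j}_j\cong\Delta/(f_1,\dots,f_j)\Delta\qquad(0\leq j\leq h). \tag{3}$$

*High degrees.* Let $V_j$ be the statement that $D^l_j=0$ for all $l>h-j$. Taking (2) for all $l\geq h-j$ and inserting (3), we get

$$V_{j+1}\iff V_j\ \text{ and }\ f_{j+1}\text{ is injective on }\Delta/(f_1,\dots,f_j)\Delta .$$

Hence $V_h$ holds if and only if $V_0$ holds and $\underline f$ is quasi-regular on $\Delta$, which is condition (ii). By lemma 1.2 (ii), $V_h$ is also equivalent to (i).

Finally, if (i) holds, then (3) gives $\Delta/\underline f\Delta\cong D(\Gamma_I(R_h))=D(R_h)\neq0$. So (ii) and (iii) are equivalent. ∎

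**1.4 Remark**
Facts (A) and (B) hold over every commutative local ring, provided that $I$ is finitely generated and $\mathrm H^l_I$ is defined by the Čech complex. The proof above therefore establishes theorem 1.3 in that generality.

## 2 Associated primes – an approach via gap series

Theorem 1.3 leads one to ask which primes are associated to $D(\mathrm H^c_J(M))$. For ideals $J$ generated by $c$ elements, [H, 3.1.1, 3.1.2] produces such primes from a surjection between local cohomology modules. That surjection is multiplication by a power series whose Hankel determinants are units. The case $\dim(R/J)=1$ is treated separately in [H, 3.2], by local duality, the structure theory of complete rings and symbolic powers.

We keep the idea of multiplying by a series, but take series with large gaps, as in the explicit constructions of [H, section 2]. Using one series for each generator of $J$ covers both cases. For regular $R$, the idea of mapping $\mathrm H^{\dim R-1}_J(R)$ onto $\mathrm H^{\dim R}_{\mathfrak m}(R)$ also occurs in [BE, section 2].

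We use two further textbook results.

(C) Grothendieck's theorems ([BS, 6.1.2, 6.1.4]): If $M\neq0$ is finitely generated of dimension $e$, then $\mathrm H^l_J(M)=0$ for all $l>e$ and all ideals $J$, and $\mathrm H^e_{\mathfrak m}(M)\neq0$.

(D) Hartshorne–Lichtenbaum vanishing ([BS, 8.2.1]): If $R$ is a complete domain, $J$ is proper and $\mathrm H^{\dim R}_J(R)\neq0$, then $\sqrt J=\mathfrak m$.

**2.1 Lemma**
Let $J=(x_1,\dots,x_s)R$ and $y\in R$. Let $N$ be a countably generated module with $JN=N$ and $\Gamma_J(N)=N$. Then $Q:=\operatorname{coker}(N\to N_y)$ is a quotient of $N^s$.

Proof:
Let the classes $[w_j/y^{b_j}]$ ($j\geq1$, $w_j\in N$, $b_j\geq 0$) generate $Q$. Put $n_0:=0$ and choose integers $n_j$ and elements $z_{1j},\dots,z_{sj}\in N$ recursively, as follows. Take $n_j>n_{j-1}+b_j$ so large that $J^{n_j}$ kills all elements $z_{il}$ with $l<j$. Since $N=J^{sn_j}N=(x_1^{n_j},\dots,x_s^{n_j})N$, we can then write $w_j=\sum_ix_i^{n_j}z_{ij}$. Define

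$$\varphi:N^s\to Q,\qquad\varphi(z_1,\dots,z_s):=\sum_{l\geq1}\left[\frac{x_1^{n_l}z_1+\dots+x_s^{n_l}z_s}{y^{n_l}}\right].$$

The sum is finite because $\Gamma_J(N)=N$, and $\varphi$ is $R$-linear.

Evaluate $\varphi$ at $y^{n_j-b_j}(z_{1j},\dots,z_{sj})$. The terms with $l<j$ vanish because $n_j-b_j\geq n_l$. The terms with $l>j$ vanish because $J^{n_l}z_{ij}=0$. The remaining term is $[w_j/y^{b_j}]$, so $\varphi$ is onto. ∎

For 2.2 and 2.3, fix a proper ideal $J$ and an integer $c\geq1$ such that $\mathrm H^l_J(R)=0$ for all $l>c$. By lemma 1.2 (i), the functor $\mathrm H^c_J$ is right exact. Hence, for every ideal $\mathfrak a$ and every module $M$,

$$\mathrm H^c_J(M)/\mathfrak a\mathrm H^c_J(M)\cong\mathrm H^c_J(M/\mathfrak aM),\qquad(0:_{D(\mathrm H^c_J(M))}\mathfrak a)\cong D(\mathrm H^c_J(M/\mathfrak aM)). \tag{4}$$

**2.2 Theorem**
Let $y_1,\dots,y_n\in\mathfrak m$ and $J':=J+(y_1,\dots,y_n)R$. Then $\mathrm H^l_{J'}(R)=0$ for all $l>c+n$. For every finitely generated module $M$, the module $\mathrm H^{c+n}_{J'}(M)$ is a quotient of a finite direct sum of copies of $\mathrm H^c_J(M)$.

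Proof:
By induction we may assume $n=1$; write $y=y_1$. Adjoining $y$ to the Čech complex gives exact sequences

$$\mathrm H^l_J(M)\to\mathrm H^l_J(M)_y\to\mathrm H^{l+1}_{J'}(M)\to\mathrm H^{l+1}_J(M).$$

They yield the vanishing statement. They also show that $\mathrm H^{c+1}_{J'}(M)\cong\operatorname{coker}(N\to N_y)$, where $N:=\mathrm H^c_J(M)$.

The module $N$ is a subquotient of a term of the Čech complex, hence countably generated, as $R$ is noetherian. By (4) and $c\geq1$ we have $N/JN\cong\mathrm H^c_J(M/JM)=0$. So lemma 2.1 applies. ∎

**2.3 Theorem**
Let $M$ be finitely generated and $\mathfrak p\in\operatorname{Supp}M$.

(i) If $\mathfrak p\in\operatorname{Ass}D(\mathrm H^c_J(M))$, then $\mathrm H^c_J(M/\mathfrak pM)\neq0$ and $\dim R/\mathfrak p\geq c$.

(ii) If $\dim R/\mathfrak p=c+\dim R/(\mathfrak p+J)$, then $\mathfrak p\in\operatorname{Ass}D(\mathrm H^c_J(M))$.

Proof:
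(i) follows from (4) and (C).

(ii) Put $L:=M/\mathfrak pM$, $n:=\dim R/(\mathfrak p+J)$ and $e:=c+n=\dim L$. Choose $y_1,\dots,y_n\in\mathfrak m$ such that $J'+\mathfrak p$ is $\mathfrak m$-primary, with $J'$ as in theorem 2.2. Then $\mathrm H^e_{J'}(L)=\mathrm H^e_{\mathfrak m}(L)\neq0$ by (C), so $D(\mathrm H^e_{J'}(L))$ has an associated prime $\mathfrak q$.

We have $\mathfrak q\supseteq\mathfrak p$, because $\mathfrak p$ kills $L$. Part (i), applied to $J'$, $e$ and $L$, gives $\dim R/\mathfrak q\geq e$. Thus $\mathfrak q=\mathfrak p$.

By theorem 2.2, $D(\mathrm H^e_{J'}(L))$ embeds into a finite direct sum of copies of $D(\mathrm H^c_J(L))$. The latter module embeds into $D(\mathrm H^c_J(M))$ by (4), and the claim follows. ∎

**2.4 Corollary** ([H, 3.1.3 (ii), (iii)])
Let $M$ be finitely generated and $\mathfrak p\in\operatorname{Supp}M$. If $x_1,\dots,x_c$ ($c\geq1$) can be extended to a system of parameters of $R/\mathfrak p$, then $\mathfrak p\in\operatorname{Ass}D(\mathrm H^c_{(x_1,\dots,x_c)R}(M))$. Moreover, for $x\in\mathfrak m$,

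$$\operatorname{Ass}D(\mathrm H^1_{xR}(R))=\{\mathfrak p\in\operatorname{Spec}R\mid x\notin\mathfrak p\}.$$

Proof:
The first claim is theorem 2.3 (ii) for $J=(x_1,\dots,x_c)R$. If $x\in\mathfrak m\setminus\mathfrak p$, then $x$ is a parameter of the domain $R/\mathfrak p$, so $\mathfrak p$ is associated. If $x\in\mathfrak p$, then $\mathrm H^1_{xR}(R/\mathfrak p)=0$, and theorem 2.3 (i) excludes $\mathfrak p$. ∎

**2.5 Corollary** ([H, 3.2.7])
Let $d:=\dim R\geq2$, and let $J$ be an ideal with $\dim R/J=1$ and $\mathrm H^d_J(R)=0$. Then

$$\operatorname{Ass}D(\mathrm H^{d-1}_J(R))\supseteq\{\mathfrak p\mid\dim R/\mathfrak p=d\}\cup\{\mathfrak p\mid\dim R/\mathfrak p=d-1,\ \dim R/(\mathfrak p+J)=0\},$$

with equality if $R$ is complete.

Proof:
By (C), theorem 2.3 applies with $c=d-1$. Suppose $\dim R/\mathfrak p=d$. Lemma 1.2 (i) gives $\mathrm H^d_J(R/\mathfrak p)=0$, so $\mathfrak p+J$ is not $\mathfrak m$-primary, by (C). Hence $\dim R/(\mathfrak p+J)=1$. The primes in both sets on the right therefore satisfy the hypothesis of theorem 2.3 (ii).

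Conversely, let $R$ be complete and let $\mathfrak p$ be associated. By theorem 2.3 (i), $\mathrm H^{d-1}_J(R/\mathfrak p)\neq0$ and $\dim R/\mathfrak p\geq d-1$. If $\dim R/\mathfrak p=d-1$, then (D), applied to $R/\mathfrak p$, gives $\dim R/(\mathfrak p+J)=0$. ∎

**2.6 Remark**
The conditions $x\in\mathfrak m$ in 2.4 and $d\geq2$ in 2.5 are not written out in the corresponding statements of [H], but both are necessary. If $x$ is a unit, then $\mathrm H^1_{xR}(R)=0$. If $R=k[[t]]$ and $J=0$, then $D(\mathrm H^0_J(R))=\mathrm E_R(k)$, and the zero ideal is not associated to this module.
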